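# How tight can compactly supported spin wavelet frames be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geller and Mayeli constructed frames of spin wavelets on the sphere whose elements at scale $t$ are supported in caps of radius $O(t)$ and have centres spaced $bt$ apart. Their discretization error is $O(b)$. We obtain frame bounds $1\pm e^{-c/b}$, and prove that no zonal frame with these supports and this density does better than $e^{-C/b}$. We then show that exact tightness becomes possible once zonality is relaxed, and determine when it is compatible with uniform $C^\infty$ estimates.

## 1. Introduction

Fix an integer spin $s$. Conjugation exchanges $s$ and $-s$, so we assume $s\ge0$. Let $L^2_s$ be the space of square-integrable sections of the spin $s$ line bundle over $S^2$. We write $\mu$ for area, $d$ for geodesic distance, and $B(x,r)$ for a closed ball.

The spin Laplacian $\Delta_s=\nabla^*\nabla-s$ has eigenvalues $\lambda_l=(l-s)(l+s+1)$, $l\ge s$. Its eigenspaces $\mathcal H_l$ have dimension $2l+1$ and projections $P_l$. Put
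$$P=P_s,\qquad \mathcal N=\mathcal H_s=\ker\Delta_s,\qquad \mathcal H=(I-P)L^2_s .$$

Choose a unit vector in the fibre at $x$, and define $Z_{l,x}\in\mathcal H_l$ by $\langle F,Z_{l,x}\rangle=(P_lF)(x)$. A section $\sum_l\gamma_lZ_{l,x}$ is called *zonal with centre $x$*. The spin wavelets of [GMa1, GM] are the zonal sections
$$W_{x,t}=\sum_l\overline{f(t^2\lambda_l)}\,Z_{l,x},\qquad f\in\mathcal S(\mathbb R^+),\quad f(0)=0 .$$

A countable family $\{\psi_\alpha\}\subset\mathcal H$ is a *frame* with bounds $0<A\le B$ if $A\|F\|^2\le\sum|\langle F,\psi_\alpha\rangle|^2\le B\|F\|^2$ on $\mathcal H$. It is *Parseval* if $A=B=1$. Its *defect* is $(B-A)/(B+A)$, computed with the optimal bounds.

### Previous results

Let $a>1$ and $0<b<1$, and suppose that
$$0<A_a\le\sum_{j\in\mathbb Z}|f(a^{2j}u)|^2\le B_a\qquad(u>0).\tag{1}$$
A *$b$-sampling* consists, for each $j\in\mathbb Z$, of a finite measurable partition $\{E_{jk}\}_k$ of $S^2$ into sets of diameter at most $ba^j$, together with points $x_{jk}\in E_{jk}$.

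Geller and Mayeli [GM, Theorem 1.2 and Corollary 1.3] assume in addition a lower bound on $\mu(E_{jk})$. They prove that $\{\mu(E_{jk})^{1/2}W_{x_{jk},a^j}\}$ has frame bounds $A_a-C_0b$ and $B_a+C_0b$, and that for suitable $f$ the supports have radius $O(a^j)$. They obtain near tightness by letting both $a\to1$ and $b\to0$.

I know of no better estimate for compactly supported spin wavelets. The closest other results are these.

- Needlets [NPW] and spin needlets form Parseval frames. The spin case is due to Baldi, Kerkyacharian, Marinucci and Picard; see [GMa2, §3]. These functions are band-limited, so their support is the whole sphere.
- The nearly tight framelets of Wu and Zhuang [WZ] on nested scattered nodes are also band-limited. Their error bound is linear in the mesh size.
- Dekel, Kerkyacharian, Kyriazis and Petrushev [DKKP] construct frames with shrinking supports in great generality, without exact tightness.
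- Bownik, Dziedziul and Kamont [BDK] construct scalar, non-zonal Parseval frames on manifolds. Their Daubechies version has shrinking supports and finite smoothness. Their Meyer version is $C^\infty$, but its supports do not shrink.
- Han and Shen [HS] construct compactly supported $C^\infty$ tight frames on $\mathbb R$, using masks whose length grows with the level.

### New results

The first theorem keeps the wavelets and the arbitrary points of [GM], and adjusts only the weights. It needs no lower bound on $\mu(E_{jk})$.

**Theorem 1.** *Fix $a>1$. Every $b$-sampling admits weights $w_{jk}\in[\frac12\mu(E_{jk}),\frac32\mu(E_{jk})]$, independent of $f$, such that $\phi_{jk}=w_{jk}^{1/2}W_{x_{jk},a^j}$ has the following properties. The positive constants $\kappa,c,C,b_0$ depend only on $s$ and $a$.*

*(a) Suppose $f$ satisfies (1), and put $\tau=\sup_{\xi\ge\kappa/b}(b\xi)^3|f(\xi^2)|$. Then for $F\in\mathcal H$,*
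$$(\sqrt{A_a}-C\tau)\|F\|\le\Big(\sum_{j,k}|\langle F,\phi_{jk}\rangle|^2\Big)^{1/2}\le(\sqrt{B_a}+C\tau)\|F\| .$$
*In particular, for each fixed $f$ the error is $O(b^N)$ for every $N$.*

*(b) For $b\le b_0$ there is $f=f_b$ such that $\operatorname{supp}\phi_{jk}\subset B(x_{jk},a^j)$ and $\{\phi_{jk}\}$ has frame bounds $1\pm e^{-c/b}$. The functions $\xi\mapsto f_b(\xi^2)$ form a bounded subset of $\mathcal S(\mathbb R)$.*

The rate in (b) is optimal, even if every frame element may have its own profile, weight and centre.

**Theorem 2.** *Let $\{\psi_\alpha\}$ be a frame for $\mathcal H$, with $\psi_\alpha$ zonal with centre $x_\alpha$. Suppose there is a set $X$ of $N\ge1$ points such that $\operatorname{supp}\psi_\alpha\subset B(x_\alpha,1)$ whenever $x_\alpha\notin X$. Then the defect is at least $e^{-C\sqrt N}$, where $C$ depends only on $s$. In particular, the frame is not tight.*

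Let $\varepsilon_s(b)$ be the infimum of the defects of all zonal frames with the following density: for each $0<r\le1$, the elements not supported in $B(x_\alpha,r)$ have at most $(br)^{-2}$ distinct centres.

**Corollary 3.** *There are $c,C>0$, depending only on $s$, such that for all small $b$,*
$$e^{-C/b}\le\varepsilon_s(b)\le e^{-c/b}.$$

Thus defect $\varepsilon$ requires an oversampling factor $b^{-2}$ of order exactly $\log^2(1/\varepsilon)$. The estimate of [GM] asks for order $\varepsilon^{-2}$.

To reach exact tightness we relax zonality. In the next definition, level $j\ge0$ corresponds to scale $2^{-j}$. For $1\le M\le\infty$, an *$M$-regular system* is a family $\{\psi_{jk}:j\ge0,\ 1\le k\le N_j\}\subset\mathcal H\cap C^M$, with $N_j<\infty$, such that each $\psi_{jk}$ is supported in a ball of radius $C2^{-j}$ and
$$\sum_k|\nabla^m\psi_{jk}(x)|^2\le C_m4^{j(m+1)}\qquad\text{for all }j,\ x\text{ and all integers }0\le m\le M.\tag{2}$$

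**Theorem 4.** *Let either $M<\infty$ and $\Omega_j\equiv1$, or $M=\infty$ and $1\le\Omega_j\to\infty$, arbitrarily slowly.*

*(a) There is an $M$-regular Parseval frame for $\mathcal H$ with $N_j\le C\Omega_j4^j$.*

*(b) Let $\{\phi_\alpha\}$ be a $1$-regular system with $O(4^j)$ elements at level $j$ and $\sum|\langle F,\phi_\alpha\rangle|^2\le\|F\|^2$. Let $0<\eta<1$. The frame in (a) can be chosen to contain a subfamily $\{\tilde\phi_\alpha\}$, with the same levels, such that*
$$\sum_\alpha|\langle F,\tilde\phi_\alpha-\phi_\alpha\rangle|^2\le\eta^2\|F\|^2 .$$
*Its constants then depend on $\eta$ and on $\{\phi_\alpha\}$.*

*(c) Every $\infty$-regular Parseval frame for $\mathcal H$ satisfies $4^{-j}(N_0+\dots+N_j)\to\infty$. So for $M=\infty$ one cannot take $\Omega_j$ bounded.*

The finite-$M$ case of (a) is a spin counterpart of [BDK] in which every element is orthogonal to $\mathcal N$. The main new points are the case $M=\infty$ and parts (b) and (c).

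Part (b) applies to the frames of Theorem 1(b) that have $O(t^{-2})$ points at each scale $t=a^j\le1$. Indeed, $\sum_{j\ge0}\sum_k\|\phi_{jk}\|^2<\infty$, so deleting all sufficiently large scales changes the frame bounds arbitrarily little. Assign scale $t$ to level $\max(0,\lfloor-\log_2t\rfloor)$ and normalize. Then (2) follows from the support condition and the bound $|\nabla^mW_{x,t}|\le C_mt^{-2-m}$ of [GM, Theorem 1.1]. We obtain Parseval frames in which all but a fraction $O(e^{-c/b})$ of the energy of each $F$ is carried by arbitrarily small perturbations of spin wavelets.

## 2. Standard facts

We write $u\otimes u$ for the operator $F\mapsto\langle F,u\rangle u$, and $\operatorname{sinc}\xi=\sin\xi/\xi$. For (F1) and (F2) see [GMa1, GMa2].

**(F1)** The $\mathcal H_l$ are inequivalent irreducible representations of $SO(3)$. With Wigner's function $d^l_{ss}$,
$$\int Z_{l,x}\otimes Z_{l,x}\,d\mu(x)=P_l,\qquad|\langle Z_{l,x},Z_{l,y}\rangle|=\frac{2l+1}{4\pi}\,|d^l_{ss}(d(x,y))| .$$
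If $u\in\bigoplus_{l\le n}\mathcal H_l$, then $|u|^2$ is a spherical polynomial of degree at most $2n$.

**(F2)** In a suitably oriented stereographic coordinate $z$ and a suitable smooth unitary trivialization, $\mathcal N$ consists of the functions $(1+|z|^2)^{-s}q(z)$, where $q$ is a polynomial of degree at most $2s$. Also $|Z_{s,x}(y)|=\frac{2s+1}{4\pi}\cos^{2s}(d(x,y)/2)$.

**(F3)** The wave equation for $\Delta_s$ has propagation speed one, by the usual energy estimate. Hence if $g$ is even and $\hat g$ is a finite measure on $[-\sigma,\sigma]$, then $g(\sqrt{\Delta_s})$ enlarges supports by at most $\sigma$.

**(F4)** Interior elliptic regularity and Sobolev embedding give, after rescaling,
$$|v(x)|^2\le C\rho^{-2}\int_{B(x,\rho)}\big(|v|^2+\rho^4|\Delta_sv|^2\big)\,d\mu\qquad(0<\rho\le1).$$

**(F5)** For $n\ge1$ there is a kernel $\mathcal K_n$ that reproduces spherical polynomials of degree at most $2n$ and satisfies $|\nabla_x\mathcal K_n(x,y)|\le Cn^3(1+nd(x,y))^{-3}$. See [DX, §2.6].

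We also use the inequality
$$\prod_{k\ge1}(1+y^2/k^2)=\frac{\sinh\pi y}{\pi y}\le e^{\pi y}\qquad(y>0).\tag{3}$$

## 3. Proof of Theorem 1

The first lemma is a form of the positive quadrature theorem of Mhaskar, Narcowich and Ward [MNW].

**Lemma 5.** *There is an absolute constant $c_0\in(0,1]$ with the following property. Let $\{E_k\}$ be a finite measurable partition of $S^2$ with diameters at most $h$. Let $x_k\in E_k$, and let $0\le n\le c_0/h$ be an integer. Then there are $w_k\in[\frac12\mu(E_k),\frac32\mu(E_k)]$ such that $\sum w_kp(x_k)=\int p\,d\mu$ for all polynomials $p$ of degree at most $2n$.*

*Proof.* For $n=0$ take $w_k=\mu(E_k)$. Otherwise (F5) gives, for $x\in E_k$,
$$|p(x)-p(x_k)|\le Chn^3\int(1+nd(x,y))^{-3}|p(y)|\,d\mu(y).$$
Hence $\sum_k\int_{E_k}|p-p(x_k)|\,d\mu\le Chn\|p\|_1\le\frac13\|p\|_1$ if $c_0$ is small. It follows that
$$\Big|\int p\,d\mu-\sum\mu(E_k)p(x_k)\Big|\le\tfrac13\|p\|_1\le\tfrac12\sum\mu(E_k)|p(x_k)| .$$
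Apply the Hahn–Banach theorem on real polynomials. The functional on the left equals $\sum\theta_k\mu(E_k)p(x_k)$ for some real $|\theta_k|\le\frac12$. Put $w_k=(1+\theta_k)\mu(E_k)$. ∎

**Proof of Theorem 1(a).** Put $h_j=ba^j$ and $n_j=\lfloor c_0/h_j\rfloor$, and take the weights of Lemma 5. Write $\|v\|_j^2=\sum_kw_{jk}|v(x_{jk})|^2$.

Let $\rho=\min(h_j,1)$. The weights of the points $x_{jk}$ in any ball of radius $\rho$ sum to at most $C\rho^2$. So (F4) gives
$$\|v\|_j\le C\|(1+h_j^2\Delta_s)v\| .\tag{4}$$

Let $G_j=f(a^{2j}\Delta_s)F$, so that $\sum_k|\langle F,\phi_{jk}\rangle|^2=\|G_j\|_j^2$. Split $G_j=u_j+v_j$ with $u_j=\sum_{l\le n_j}P_lG_j$. By (F1) and Lemma 5, $\|u_j\|_j=\|u_j\|$. Therefore, by (4),
$$\big|\|G_j\|_j-\|G_j\|\big|\le\|v_j\|_j+\|v_j\|\le C\|(1+h_j^2\Delta_s)v_j\| .$$

The section $v_j$ involves only degrees $l>\max(n_j,s)$. For these, $\sqrt{\lambda_l}\ge l-s\ge l/(s+1)$. Thus $\xi=a^j\sqrt{\lambda_l}$ satisfies $b\xi\ge\kappa:=c_0/(s+1)$, and so $(1+b^2\xi^2)|f(\xi^2)|\le C\tau/(b\xi)$. Summing a geometric series in $j$ for each $l$, we get
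$$\sum_j\big|\|G_j\|_j-\|G_j\|\big|^2\le C\tau^2\|F\|^2 .$$
By (1), $\sum_j\|G_j\|^2$ lies between $A_a\|F\|^2$ and $B_a\|F\|^2$. The triangle inequality in $\ell^2(\mathbb Z)$ completes the proof. ∎

For (b) we need compactly supported wavelets with $A_a=B_a$. We use a factorization of Fejér–Riesz–Akhiezer type in the variable $u=\xi^2$.

**Lemma 6.** *For every integer $m\ge1$ there is a complex-valued $f\in\mathcal S(\mathbb R^+)$ with $f(0)=0$ and $A_a=B_a=1$, such that $g(\xi)=f(\xi^2)$ satisfies*
$$\operatorname{supp}\hat g\subset(-1,1),\qquad|g(\xi)|\le C_ae^{-m}\xi^{-3}\quad(\xi\ge30am).$$
*As $m$ varies, $g$ stays in a bounded subset of $\mathcal S(\mathbb R)$.*

*Proof.* Fix a real even Schwartz function $\varphi_0$ with $\varphi_0(0)=1$ and $\operatorname{supp}\hat\varphi_0\subset[-1,1]$. Put
$$\varphi(\xi)=c_m\xi^2\varphi_0(\xi)\operatorname{sinc}^m(\xi/m),\qquad H(\xi)=\int_1^a\varphi(t\xi)^2\,\frac{dt}t,$$
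where $c_m>0$ is chosen so that $\int_0^\infty\varphi(t)^2\,dt/t=1$. The $c_m$ are bounded, because $\operatorname{sinc}^m(\xi/m)\ge5/6$ on $[0,1]$. By construction, $\sum_jH(a^j\xi)=1$ for $\xi>0$.

The function $H$ is even and entire, and $|H(\xi)|\le Ce^{4a|\xi|}$ on $\mathbb C$. Since $\varphi$ is real on both coordinate axes, $H$ is positive on both axes, apart from a zero of order four at the origin. So $H(\sqrt u)$ is entire of order at most $1/2$ and positive on $\mathbb R\setminus\{0\}$. Hadamard's theorem gives
$$H(\sqrt u)=c^2u^2\prod_i(1-u/u_i)(1-u/\bar u_i),$$
where $c>0$ and the $u_i$ are the zeros in the upper half-plane, ordered by modulus. Put $f_*(u)=cu\prod_i(1-u/u_i)$. Then $|f_*(\xi^2)|^2=H(\xi)$ for real $\xi$.

By Jensen's formula, $H$ has at most $4aeR+O(1)$ zeros in $|\xi|\le R$. Each $u_i$ accounts for four zeros of modulus $|u_i|^{1/2}$. Hence $|u_i|^{1/2}\ge i/(3a)$ for large $i$. By (3), $f_*(\xi^2)$ has exponential type at most $3\pi a<10a$.

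Set $f(u)=f_*(u/(10a)^2)$. Then $g$ has exponential type less than $1$, and $|g(\xi)|^2=H(\xi/(10a))$ on $\mathbb R$. In particular $A_a=B_a=1$, and $g$ decays rapidly, uniformly in $m$. By the Paley–Wiener theorem, $\hat g$ is supported in $(-1,1)$. Its derivatives are bounded uniformly in $m$, which gives boundedness in $\mathcal S(\mathbb R)$.

Finally, $|\operatorname{sinc}(\zeta/m)|^m\le e^{-m}$ for $\zeta\ge3m$. This gives the stated decay. ∎

**Proof of Theorem 1(b).** Use Lemma 6 with $m=\lfloor\kappa/(30ab)\rfloor$. Then $\tau\le Ce^{-m}$, so (a) gives the frame bounds for small $b$. The support statement follows from (F3). ∎

## 4. Proof of Theorem 2 and Corollary 3

Compressing the frame operator to one eigenspace produces an approximate quadrature rule. We test these rules on a polynomial vanishing on $X$. The support condition then forces a linear relation between the results at different eigenvalues, and this relation rules out a very small defect.

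**Lemma 7.** *Let $K\ge1$ and $l\ge2(s+1)K$. Let $\nu$ be a finite positive measure on $S^2$ with*
$$\Big\|\int Z_{l,x}\otimes Z_{l,x}\,d\nu(x)-P_l\Big\|\le\varepsilon .$$
*Then every real polynomial $p$ of degree at most $K$ with $p(-x)=p(x)$ satisfies*
$$\Big|\int p\,d\nu-\int p\,d\mu\Big|\le C\varepsilon K^{1/2}\|p\|_2 .$$

*Proof.* Consider the signed $3j$-symbols
$$y_L(m)=(-1)^{m}\begin{pmatrix}l&l&L\\m&-m&0\end{pmatrix}.$$
Put $\sigma_k=4^{-k}\binom{2k}k$ and $r_m=l(l+1)-m(m+1)$. We use three standard identities from the theory of angular momentum [Ed, Chapters 3–4]:
$$d^l_{ss}(\theta)^2=\sum_{L=0}^{2l}(2L+1)\,y_L(s)^2\,\mathrm{Leg}_L(\cos\theta),\tag{5}$$
$$y_L(0)^2=\frac{\sigma_{L/2}^2\,\sigma_{l-L/2}}{(2l+L+1)\,\sigma_{l+L/2}}\qquad(L\text{ even}),\tag{6}$$
$$r_m\big(y_L(m)-y_L(m+1)\big)+r_{m-1}\big(y_L(m)-y_L(m-1)\big)=L(L+1)\,y_L(m).\tag{7}$$
Here $\mathrm{Leg}_L$ is the Legendre polynomial. Identity (5) is the Clebsch–Gordan series, and (7) is the eigenvalue equation for the Casimir operator on the weight-zero part of the tensor product. For even $L$ we also have $y_L(-m)=y_L(m)$.

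Let $L\le K$ be even. The sequence $\sigma_k$ decreases and $(4k+1)\sigma_k^2$ increases. So (6) gives
$$y_L(0)^2\ge\frac1{2(2l+1)(2K+1)} .$$
Put $y=y_L/y_L(0)$. Summing (7) from $-m$ to $m$ gives
$$2r_m\big(y(m)-y(m+1)\big)=L(L+1)\sum_{|i|\le m}y(i).$$
For $0\le m<s$ we have $2r_m\ge l^2$. Induction on $m$ now gives $1\ge y(m)\ge1-2m^2K^2/l^2\ge\frac12$ for $0\le m\le s$. Hence $y_L(s)^2\ge y_L(0)^2/4$.

Define $\mathcal Bq(x)=\int|\langle Z_{l,x},Z_{l,y}\rangle|^2q(y)\,d\mu(y)$. By (F1) and (5), $\mathcal B$ multiplies scalar harmonics of degree $L$ by $(2l+1)^2y_L(s)^2/4\pi$. For even $L\le K$, this number is at least
$$\beta:=\frac{2l+1}{32\pi(2K+1)} .$$
So $p=\mathcal Bq$ for a real polynomial $q$ with $\langle q,p\rangle\le\|p\|_2^2/\beta$.

The operator $T=\int q(y)\,Z_{l,y}\otimes Z_{l,y}\,d\mu(y)$ satisfies
$$\operatorname{tr}\big(T\,(Z_{l,x}\otimes Z_{l,x})\big)=p(x),\qquad\|T\|_{HS}^2=\langle q,p\rangle .$$
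Let $E$ be the operator whose norm appears in the hypothesis. It acts on a space of dimension $2l+1$, so
$$\Big|\int p\,d(\nu-\mu)\Big|=|\operatorname{tr}(TE)|\le\beta^{-1/2}\|p\|_2\,\varepsilon\sqrt{2l+1}.$$
This is the claimed bound. ∎

**Lemma 8.** *For every integer $n>s$ there are real numbers $(c_l)_{l\ge s}$ such that:*

1. *$c_s=1$, and $c_l=0$ for $s<l<n$;*
2. *$\sum_l|c_l|\le C_se^{4\pi n}$;*
3. *$\sum_lc_l=0$;*
4. *$\sum_lc_l|\gamma_l|^2=0$ whenever $\psi=\sum_l\gamma_lZ_{l,x}\in L^2_s$ is supported in $B(x,1)$.*

*Proof.* Fix a nonzero $\chi\ge0$ in $C_c^\infty((2.6,3))$. Let $U$ be the operator with kernel $\chi(d(x,y))P(x,y)$, where $P(x,y)$ is the kernel of $P$. It is self-adjoint, rotation invariant and smoothing. Hence $U=\sum u_lP_l$ with $u_l$ real and rapidly decreasing. By (F2),
$$(2s+1)u_s=\operatorname{tr}(UP)=\iint\chi(d(x,y))|P(x,y)|^2\,d\mu\,d\mu>0 .$$

We cut off with a power of sinc, in the manner of Ehrenpreis. Put
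$$h(\xi)=\operatorname{sinc}^{2n}\Big(\frac\xi{4n}\Big)\prod_{s<l<n}\Big(1-\frac{\xi^2}{\lambda_l}\Big).$$
Since $\lambda_{s+k}\ge k^2$, (3) gives, for real $\xi$,
$$|h(\xi)|\le\prod_{k=1}^n\Big[\min\Big(1,\frac{16n^2}{\xi^2}\Big)\Big(1+\frac{\xi^2}{k^2}\Big)\Big]\le\prod_{k=1}^n\Big(1+\frac{16n^2}{k^2}\Big)\le e^{4\pi n}.$$
Define
$$V=h(\sqrt{\Delta_s})\,U,\qquad c_l=\frac{(2l+1)\,u_l\,h(\sqrt{\lambda_l})}{(2s+1)\,u_s}.$$
Properties 1 and 2 follow at once.

Differential operators do not enlarge supports, and by (F3) the sinc factor enlarges them by at most $1/2$. So the smooth kernel of $V$ vanishes where $d(x,y)<2.1$. Consequently $\operatorname{tr}V=0$, which is property 3. Also $\langle V\psi,\psi\rangle=0$ when $\operatorname{supp}\psi$ has diameter at most $2$. Since $\|Z_{l,x}\|^2=(2l+1)/4\pi$, this gives property 4. ∎

**Proof of Theorem 2.** Rescale the frame so that its bounds are $1\pm\varepsilon$, where $\varepsilon$ is the defect. Write
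$$\psi_\alpha=\sum_l\gamma_{\alpha l}Z_{l,x_\alpha},\qquad\nu_l=\sum_\alpha|\gamma_{\alpha l}|^2\delta_{x_\alpha}.$$
Since $\psi_\alpha\in\mathcal H$, we have $\nu_s=0$. For $l>s$, the compression of the frame operator to $\mathcal H_l$ is $\int Z_{l,x}\otimes Z_{l,x}\,d\nu_l(x)$. It lies within $\varepsilon$ of $P_l$. Taking traces gives $\nu_l(S^2)\le8\pi$.

Let $k=\lceil\sqrt{2N}\rceil$ and $K=2k$. Real homogeneous polynomials of degree $k$ on $\mathbb R^3$ form a space of dimension $(k+1)(k+2)/2>N$. So one of them, $q$, vanishes on $X$ and has $\|q\|_{L^2(S^2)}=1$. Then $p=q^2$ is even and nonnegative, with $\int p\,d\mu=1$. By the addition theorem, $\|p\|_2\le\|q\|_\infty\le(k+1)/\sqrt{4\pi}\le K$.

The numbers
$$m_l=\int p\,d\nu_l=\sum_{\alpha:\,x_\alpha\notin X}p(x_\alpha)|\gamma_{\alpha l}|^2$$
are bounded, and $m_s=0$. By Lemma 7, $|m_l-1|\le C\varepsilon K^{3/2}$ for $l\ge n:=2(s+1)K$.

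Take $(c_l)$ from Lemma 8. Property 4 and Fubini's theorem give $\sum_lc_lm_l=0$. Combining this with properties 1–3,
$$1=\sum_{l\ge n}c_l(m_l-1)\le C_se^{8\pi(s+1)K}K^{3/2}\varepsilon .$$
Since $K\le5\sqrt N$, the theorem follows. ∎

**Proof of Corollary 3.** The lower bound is Theorem 2 with $N=\lfloor b^{-2}\rfloor$.

For the upper bound, apply Theorem 1(b) with $a=2$ and with $b'=C_1b$ in place of $b$. When $b'2^j<\pi$, use a partition with $O((b'2^j)^{-2})$ cells. Otherwise use the single cell $S^2$ and one fixed point. An element not supported in $B(x_{jk},r)$ has $2^j>r$. Such elements have at most $1+C(b'r)^{-2}$ centres, which is at most $(br)^{-2}$ when $C_1$ is large and $b$ is small. ∎

## 5. Proof of Theorem 4(a)

Two known ideas enter here. Charina and Stöckler [CS] obtain tight frames from nonnegative refinement masks by local factorization. Masks of growing length, as for Rvachev's up-function and in [HS], produce infinite smoothness. We combine these with weighted least squares on $\mathcal N$.

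If $M=\infty$, put $n_j=\lfloor\log_{16}\inf_{i\ge j}\Omega_i\rfloor$. If $M<\infty$, put $n_j\equiv2(M+2s+1)+1$. In both cases $n_j$ is nondecreasing. Let $h_j=2^{-j-n_j}$.

**Step 1: refinable partitions of unity on the line.** Let $D_i$, $i\ge0$, be independent random variables, with $D_i$ uniform on $h_{i+1}\mathbb Z\cap[0,2^{-i})$. Let $X_j=\sum_{i\ge j}D_i\in[0,2^{1-j}]$.

We can write $D_i=\sum_{k=0}^{n_{i+1}}2^{-i-k-1}\epsilon_{ik}$ with independent fair bits $\epsilon_{ik}$. For integers $0\le k\le\sup n_i$, put $i_k=\min\{i\ge0:n_{i+1}\ge k\}$. Summing over $i$ first gives
$$X_j=\sum_k\ell_{jk}U_k,\qquad\ell_{jk}=2^{-k-\max(j,i_k)},$$
where the $U_k$ are independent and uniform on $[0,1]$.

The derivative of the uniform density on $[0,\ell]$ is a measure of total variation $2/\ell$. Hence for $m<\sup n_i$, the density $\rho_j$ of $X_j$ is of class $C^m$, and
$$\|\rho_j^{(m)}\|_\infty\le2^m\prod_{k=0}^m\ell_{jk}^{-1}\le C_m2^{j(m+1)}.\tag{8}$$

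For $\nu\in h_j\mathbb Z$, put $\beta_{j,\nu}(t)=h_j\rho_j(t-\nu)$. The uniform density on $[0,2^{-j})$ is a convolution factor of $\rho_j$, so $\sum_\nu\beta_{j,\nu}=1$. From $X_j=D_j+X_{j+1}$ we get
$$\beta_{j,\nu}=2^{-n_j}\sum_{\nu'\in h_{j+1}\mathbb Z,\ 0\le\nu'-\nu<2^{-j}}\beta_{j+1,\nu'} .$$
Each $\nu'$ occurs for exactly $2^{n_j}$ values of $\nu$.

**Step 2: transfer to the sphere.** Let $\chi_1+\chi_2=1$ be a smooth nonnegative partition of unity, with $\chi_i$ compactly supported in the domain of a stereographic coordinate $z_i$. Let $\{\beta_Q:Q\in\mathcal Q_j\}$ list the nonzero functions
$$\chi_i\,\beta_{j,\nu_1}(\operatorname{Re}z_i)\,\beta_{j,\nu_2}(\operatorname{Im}z_i).$$
Let $\mathcal Q_{-1}$ have one element, with $\beta_Q=1$. By Step 1 there are $p_{QQ'}\ge0$, for $Q\in\mathcal Q_{j-1}$, $Q'\in\mathcal Q_j$ and $j\ge0$, such that
$$\sum_{Q'}\beta_{Q'}=1,\qquad\beta_Q=\sum_{Q'}p_{QQ'}\beta_{Q'},\qquad\sum_Qp_{QQ'}=1.\tag{9}$$
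At level $j$ the supports have diameter $O(2^{-j})$ and overlap at most $C4^{n_j}$ times. We have $\#\mathcal Q_j\le C4^{j+n_j}$. For each $Q'\in\mathcal Q_j$, at most $4^{n_j}$ of the $p_{QQ'}$ are nonzero.

**Step 3: the frame.** Put $\langle F,G\rangle_Q=\langle\beta_QF,G\rangle$. By (F2) this is positive definite on $\mathcal N$. Let $(Y_{Q,r})_r$ be an orthonormal basis of $\mathcal N$ for it, and let $\Pi_QF=\sum_r\langle F,Y_{Q,r}\rangle_QY_{Q,r}$. Define
$$\Lambda_j(F)=\sum_{Q\in\mathcal Q_j}\sum_r|\langle F,\beta_QY_{Q,r}\rangle|^2=\|F\|^2-\sum_{Q\in\mathcal Q_j}\|F-\Pi_QF\|_Q^2 .$$

Then $\Lambda_{-1}(F)=\|PF\|^2$ and $\Lambda_j(F)\to\|F\|^2$. To see the limit, first let $F$ be smooth. Take $x\in\operatorname{supp}\beta_Q$, and let $Y$ be the multiple of $Z_{s,x}$ with $Y(x)=F(x)$. Then
$$\|F-\Pi_QF\|_Q^2\le\|F-Y\|_Q^2\le C_F4^{-j}\int\beta_Q\,d\mu,$$
and we sum over $Q$. The general case follows by density, since $0\le\Lambda_j(F)\le\|F\|^2$.

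By (9) and Pythagoras' theorem,
$$\|F-\Pi_QF\|_Q^2=\sum_{Q'}p_{QQ'}\big(\|F-\Pi_{Q'}F\|_{Q'}^2+\|\Pi_{Q'}F-\Pi_QF\|_{Q'}^2\big).$$
Summing over $Q\in\mathcal Q_{j-1}$ gives
$$\Lambda_j(F)-\Lambda_{j-1}(F)=\sum_{Q,Q'}p_{QQ'}\|\Pi_{Q'}F-\Pi_QF\|_{Q'}^2=\sum_{Q,Q',r}|\langle F,\psi_{Q,Q',r}\rangle|^2,\tag{10}$$
where
$$\psi_{Q,Q',r}=p_{QQ'}^{1/2}\Big(\beta_{Q'}Y_{Q',r}-\beta_Q\sum_{r'}\langle Y_{Q',r},Y_{Q,r'}\rangle_{Q'}\,Y_{Q,r'}\Big).$$

Take these sections, for $p_{QQ'}\ne0$, as the $\psi_{jk}$. There are at most $C4^j16^{n_j}\le C\Omega_j4^j$ of them, and each is supported in $\operatorname{supp}\beta_Q$. They lie in $\mathcal H$, because (10) vanishes for $F\in\mathcal N$. Summing (10) over $j\ge0$ shows that they form a Parseval frame for $\mathcal H$.

**Step 4: regularity.** Some $\beta_Q$ are very small, so the $Y_{Q,r}$ may be very large. The following inequality handles this.

*Claim.* Let $K=2(m+2s+1)$. Let $\beta\ge0$ be supported in $[0,2]^2$, with $\|\beta\|_{C^K(\mathbb R^2)}\le1$. Then every polynomial $q$ of degree at most $2s$ satisfies
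$$\|\beta q\|_{C^m}\le C_{m,s}\Big(\int\beta|q|^2\Big)^{1/2}.$$

To prove it, let $\sigma=\max\beta$, and let $\|q\|$ be any fixed norm on these polynomials. The Landau–Kolmogorov interpolation inequality gives $\|\beta\|_{C^i}\le C\sigma^{1-i/K}$. So $\beta\ge\sigma/2$ on a disc of radius $r=c\sigma^{1/K}$. Rescaling this disc gives
$$\int\beta|q|^2\ge c\,\sigma r^{2+4s}\|q\|^2=c'\sigma^{2-2m/K}\|q\|^2 .$$
On the other hand, $\|\beta q\|_{C^m}\le C\sigma^{1-m/K}\|q\|$. This proves the claim.

Now let $m\le M$ and $Q\in\mathcal Q_j$. Translate the coordinate $z_i$ by $(\nu_1,\nu_2)$ and dilate it by $2^j$. By (8), the function $4^{n_j}\beta_Q$ is then supported in $[0,2]^2$ and bounded in $C^K$, uniformly in $Q$ and $j$. The claim and (F2) give
$$|\nabla^m(\beta_QY_{Q,r})|\le C_m2^{-n_j}2^{j(m+1)} .$$
By (10), $\sum_k|\langle F,\psi_{jk}\rangle|^2\le\Lambda_j(F)$ for all $F$. Let $F$ tend to derivatives of a point mass at $x$, and use the overlap bound. This gives
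$$\sum_k|\nabla^m\psi_{jk}(x)|^2\le\sum_{Q\in\mathcal Q_j}\sum_r|\nabla^m(\beta_QY_{Q,r})(x)|^2\le C_m4^{j(m+1)},$$
which is (2). ∎

## 6. Proof of Theorem 4(b) and (c)

**Lemma 9.** *For a $1$-regular system, let $T_jF=(\langle F,\psi_{jk}\rangle)_k$. Then*
$$\|T_jF\|\le C2^{-j}\|F\|_{H^1},\qquad\|T_j^*c\|_{H^1}\le C2^j\|c\| .$$

*Proof.* Cover $S^2$ by balls $B$ of radius $r=C'2^{-j}$, with bounded overlap, so that each level $j$ support lies in one of them. For each $B$ there is $Y\in\mathcal N$ with $\|F-Y\|_{L^2(B)}\le Cr\|F\|_{H^1(B)}$. If $r>1$, take $Y=0$. If $r\le1$, apply Poincaré's inequality to the scalar function $F/Z_{s,x}$, where $x$ is the centre of $B$.

Since $\psi_{jk}\perp Y$, the elements supported in $B$ contribute to $\|T_jF\|^2$ at most
$$\|F-Y\|_{L^2(B)}^2\int_B\sum_k|\psi_{jk}|^2\,d\mu\le C4^{-j}\|F\|_{H^1(B)}^2 .$$
Summing over $B$ gives the first bound.

For the second, let $m\in\{0,1\}$. By (2) and the Cauchy–Schwarz inequality,
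$$|\nabla^mT_j^*c(x)|^2\le C4^{j(m+1)}\sum_{k:\,x\in\operatorname{supp}\psi_{jk}}|c_k|^2 .$$
Integrate in $x$, noting that each support has area $O(4^{-j})$. ∎

**Proof of (b).** Let $\{e_\gamma\}$ be the frame from (a). Let $i(\gamma)$ be the level of $e_\gamma$, and $y_\gamma\in S^2\subset\mathbb R^3$ the centre of its supporting ball. Let $T$ and $\Phi$ be the analysis operators of $\{e_\gamma\}$ and $\{\phi_\alpha\}$ on $\mathcal H$. Write $\delta_\alpha,\delta_\gamma$ for the standard basis vectors of the coefficient spaces.

*Truncation.* The matrix $G=T\Phi^*$ satisfies $\|G\|\le1$ and $T^*G=\Phi^*$. By Lemma 9, its block between levels $i$ and $j$ has norm at most $C2^{-|i-j|}$. Let $G_R$ retain only the blocks with $|i-j|\le R$, and choose $R$ so that $\|G-G_R\|\le\eta/4$. Put
$$\tilde G=(1-\eta/2)G_R,\qquad\tilde\phi_\alpha=T^*\tilde G\delta_\alpha .$$
Then $\|\tilde G-G\|\le\eta$, which gives the required closeness. Also $\|\tilde G\|\le1-\eta/4$, so $\Gamma=I-\tilde G\tilde G^*$ satisfies $\frac\eta4I\le\Gamma\le I$.

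*Local factorization of $\Gamma$.* We adapt the averaging device used to factor strictly positive trigonometric polynomials in several variables (cf. [Dr]).

If $\Gamma_{\gamma\gamma'}\ne0$, then
$$|i(\gamma)-i(\gamma')|\le2R,\qquad|y_\gamma-y_{\gamma'}|\le C2^{-i(\gamma)}.\tag{11}$$
A *cell* is the set of indices of one level $i$ whose points $y_\gamma$ lie in one half-open dyadic cube of side $2^{-i}$. As a block matrix over cells, $\Gamma$ has boundedly many nonzero blocks in each row and column, each of norm at most $1$.

Let $L$ be a large integer. Each $\omega=(\omega_0,\omega')\in\{0,\dots,L-1\}^{1+3}$ defines a partition of the indices into finite *clusters*, as follows. Cut the levels into intervals $[i_0,i_0+L)$ with $i_0\equiv\omega_0\pmod L$. Within each interval, group the indices according to which cube
$$2^{-i_0}\big(\omega'+L\mathbf k+[0,L)^3\big),\qquad\mathbf k\in\mathbb Z^3,$$
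contains $y_\gamma$. Every cluster is a union of cells.

Let $\theta_{\gamma\gamma'}$ be the proportion of $\omega$ for which $\gamma$ and $\gamma'$ share a cluster. It is constant on blocks. By (11), it is at least $1-C/L$ on the nonzero blocks of $\Gamma$, with $C$ independent of $L$.

Divide each nonzero block of $\Gamma$ by its value of $\theta$, and call the result $\Gamma'$. Schur's test for blocks gives $\|\Gamma'-\Gamma\|\le C/L$. Fix $L$ so large that $\Gamma'\ge0$. Let $\Gamma'_\omega\ge0$ be the block-diagonal part of $\Gamma'$ with respect to the clusters of $\omega$. By construction, $\Gamma=L^{-4}\sum_\omega\Gamma'_\omega$. So with $V_\omega=L^{-2}(\Gamma'_\omega)^{1/2}$,
$$I=\tilde G\tilde G^*+\sum_\omega V_\omega V_\omega^* .$$

*The frame.* Multiply this identity by $T^*$ on the left and by $T$ on the right. It shows that $\{\tilde\phi_\alpha\}\cup\{T^*V_\omega\delta_\gamma\}_{\omega,\gamma}$ is a Parseval frame for $\mathcal H$. Give $T^*V_\omega\delta_\gamma$ the level $i(\gamma)$. There are then $O(\Omega_j4^j)$ elements at level $j$.

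Let $V$ be $\tilde G$ or one of the $V_\omega$. It connects an index of level $j$ only to indices of level $j+O(1)$ located within distance $O(2^{-j})$. This gives the support condition. It also gives
$$\sum_{\iota\text{ of level }j}|\nabla^m(T^*V\delta_\iota)(x)|^2\le\|V\|^2\sum_{|i(\gamma)-j|\le C}|\nabla^me_\gamma(x)|^2,$$
from which (2) follows. ∎

**Proof of (c).** Suppose that $N_0+\dots+N_J\le C4^J$ for infinitely many $J$. Put
$$V_J=\mathcal N+\operatorname{span}\{\psi_{jk}:j\le J\},\qquad V=\bigcup_JV_J .$$
Let $r_J(x)$ and $r(x)$ be the dimensions of the spaces of Taylor series at $x$ of the elements of $V_J$ and $V$. Each $r_J$ is lower semicontinuous, and $r_J\uparrow r$.

*Step 1: $r$ is finite almost everywhere.* Consider
$$K_J=P+\sum_{j\le J}\sum_k\psi_{jk}\otimes\psi_{jk}=I-\sum_{j>J}\sum_k\psi_{jk}\otimes\psi_{jk}.$$
By the second expression, $1_BK_J1_{B'}=0$ when $\operatorname{dist}(B,B')>C2^{-J}$. By the first, the rank of $1_BK_J1_B$ is $\dim(V_J|_B)$. This is at least $r_J(x)$ when $B$ is open and contains $x$.

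Cover $S^2$ by open balls of radius $2^{-J}$ that split into boundedly many $C2^{-J}$-separated families. For each family, the compression of $K_J$ to its union is block diagonal. So the ranks of the blocks sum to at most $\dim V_J$. Therefore
$$\int r_J\,d\mu\le C4^{-J}\dim V_J .$$
By monotone convergence, $r$ is integrable. Hence $E=\{x:r(x)=n\}$ has positive measure for some finite $n$.

*Step 2: a differential equation on $E$.* Let $x_0\in E$ be a density point of $E$. Use area-preserving coordinates with $x_0=0$, and a unitary trivialization.

Choose $u_1,\dots,u_n\in V$ and $m\ge1$ so that the matrix $(\partial^\alpha u_i(x))_{i,\,|\alpha|<m}$ has rank $n$ at $0$, and hence near $0$. By Cramer's rule there is an operator
$$\mathcal L=\partial_1^m+\sum_{|\alpha|<m}c_\alpha(x)\partial^\alpha,$$
with smooth coefficients near $0$, that annihilates every $u_i$. At points of $E$ near $0$, the Taylor series of the $u_i$ span those of $V$. So $\mathcal L\psi_{jk}=0$ at those points, for all $j$ and $k$.

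Since $0$ is a density point, every $x$ with $|x|\le2^{-J}$ is within $\delta_J2^{-J}$ of $E$, where $\delta_J\to0$. By (2), the gradient of the vector $(\mathcal L\psi_{jk})_k$ has norm at most $C2^{j(m+2)}$. Hence
$$\Big(\sum_k|\mathcal L\psi_{jk}(x)|^2\Big)^{1/2}\le C\delta_J2^{-J}2^{j(m+2)}\qquad(|x|\le2^{-J}).\tag{12}$$

*Step 3: contradiction.* Fix a nonzero smooth function $\zeta$ supported in the unit disc. Put $\zeta_J(x)=2^J\zeta(2^Jx)$ and $F_J=2^{-Jm}\mathcal L^*\zeta_J$. Then
$$\|F_J\|\to\|\partial_1^m\zeta\|>0,\qquad\|F_J\|_{H^1}\le C2^J .$$
Also $PF_J\to0$, because $\|F_J\|_{L^1}\to0$.

By (12), $\|T_jF_J\|\le C\delta_J2^{(j-J)(m+2)}$. By Lemma 9, $\|T_jF_J\|\le C2^{J-j}$. For any integer $R\ge0$, use the first bound for $j\le J+R$ and the second for $j>J+R$. The Parseval identity gives
$$\|F_J\|^2\le\|PF_J\|^2+C\delta_J^24^{R(m+2)}+C4^{-R}.$$
Letting $J\to\infty$ and then $R\to\infty$ yields $\|\partial_1^m\zeta\|=0$, a contradiction. ∎
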